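# The exact range of a classical description of bosons and fermions in linear counting experiments.

Claude

*Autonomous unpublished manuscript*

## *Notes on waves, quanta and dark counts*

**Abstract.** The joint statistics of any number of counters behind an arbitrary passive linear apparatus are studied. A general formula is derived which expresses the correlations of all orders, in any state, through the intensities of classical random waves. One wave suffices for bosons, and $n$ waves for $n$ fermions. We then determine exactly which counters permit a single classical model to generate the readings, event by event, in every such apparatus. For single-mode click counters of efficiency $\eta$ and dark count probability $d$, the necessary and sufficient condition is $\eta\le d$ for bosons. For $n$ fermions it is $\eta(1-d)\le h_n(d)$, with an explicit function $h_n$ of order $n^{-1/2}$. The results are applied to the antibunching of chaotic beams.

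## 1. Introduction

Since the experiment of Hanbury Brown and Twiss (HBT) [1] it has been debated how much of the correlation between two counters requires quantum theory. The bunching of thermal light follows from fluctuating classical waves [2], whereas the antibunching of fermions [3] is usually said to have no such explanation. Varró [4] treated both cases by ordinary probability theory. In his model each of $n$ quanta goes to counter A, to counter B or to neither, with probabilities $p$, $q$ and $r$, and $n$ is distributed with weights $W_n$. The normalized coincidence rate is then $K=\langle n(n-1)\rangle/\langle n\rangle^2$, which gives $K=1\pm1/M$ for a chaotic beam of $M$ modes. This model routes all quanta with the same probabilities, and it is set up anew for each arrangement. Its agreement with quantum theory was shown in examples, and a general comparison was left open.

A sharp form of the question is the following. Can one classical random variable, prepared by the source, account for the readings in every linear apparatus that might be placed in the beam? This property is called joint measurability. It holds precisely when the measurements cannot demonstrate Einstein–Podolsky–Rosen steering [5].

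For bosons, Rahimi-Keshari and co-workers [6] showed that a nonnegative $P$ function of the counter is sufficient, which for click counters means $\eta\le d$. They did not establish necessity. In the absence of dark counts, displaced click counters are known to remain incompatible under any loss [7]. For a single quantum, exact noise thresholds follow from the construction of Werner and its extensions [8, 9], in which a random wave is compared with a threshold. Related threshold models have been proposed for light [10]. For fermions, positive phase-space distributions are known [11]. McNulty, Calegari and Oszmaniec [12] jointly measured the Majorana monomials of fixed degree $2k$ with sharpness of order $M^{-k/2}$, and this order is optimal [12, 13]. These results do not reproduce the complete joint readings of a many-fermion experiment. As far as we know, no exact threshold has been given for more than one fermion.

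The purpose of the present paper is to settle this comparison. We extend Varró's formula to all orders, all states and all linear apparatus. We then prove that the resulting model is the best possible one, for single-mode fermion counters and for boson counters with any number of modes. For bosons this gives the converse of the condition in [6].

In Section 2 we define the experiments and their classical descriptions. Section 3 contains the general formula, and Section 4 an inequality which every classical description must satisfy. In Sections 5 and 6 the exact criteria are derived for bosons and for fermions, respectively. Section 7 is devoted to two applications, and in Section 8 the results and their limits are summarized.

## 2. Linear counting experiments. The meaning of a classical description

Let the incoming beam have $M$ modes, and let $\mathcal H_n$ be the symmetric (bosons, upper signs) or antisymmetric (fermions, lower signs) subspace of $(\mathbb C^M)^{\otimes n}$. With probability $W_n$ the beam contains $n$ quanta, in an arbitrary state $\rho_n$ on $\mathcal H_n$. Coherences between different $n$ do not affect the counts.

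A *linear apparatus* is an isometry $V:\mathbb C^M\to\mathbb C^{M'}$. This includes beam splitters with empty ports, and losses, which are unobserved outputs. The counters receive mutually orthogonal sets of output modes, with projectors $\Pi_i$ of ranks $m_i$. The numbers $N_i$ of quanta arriving at them have the generating function

$$G(z)=\Big\langle\prod_i z_i^{N_i}\Big\rangle=\sum_n W_n\,\mathrm{tr}\big[\rho_n(V^*ZV)^{\otimes n}\big],\qquad Z=1+\sum_i(z_i-1)\Pi_i. \tag{1}$$

In the special case $V^*\Pi_AV=p\mathbb 1$, $V^*\Pi_BV=q\mathbb 1$, this is Varró's trinomial mixture $\sum_nW_n(pz_A+qz_B+r)^n$.

A counter which receives $j$ quanta shows the reading $x$, taken from a finite set, with probability $R(x|j)$, independently of the other counters. The main example is the click counter,

$$R(\text{no click}\,|\,j)=(1-d)(1-\eta)^j. \tag{2}$$

A family of experiments has a *classical description* if the joint probabilities of the readings $\mathbf x$ can be written as

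$$\mathrm{Prob}(\mathbf x\,|\,\text{experiment},\rho)=\int\chi(\mathbf x\,|\,\text{experiment},\lambda)\,P_\rho(d\lambda). \tag{3}$$

Here the probability law $P_\rho$ does not depend on the experiment, and the measurable response probability $\chi$ does not depend on $\rho$. We also require that a mixture of states be represented by the same mixture of the laws $P_\rho$. No other assumption is made about $\lambda$.

We call a counter *classical for $n$ fermions* if, for every $M$, the family of all experiments built from copies of it has such a description on the $n$-fermion states. We call it *classical for bosons* if the corresponding statement holds for every $M$ and every $n$.

## 3. Classical waves attached to a sequence of quanta. The general formula

Let $g_1,\dots,g_\nu$ be independent, centred, circular complex Gaussian vectors in $\mathbb C^M$ with covariance $\Sigma$. They are the classical waves, and $\Lambda=\sum_l g_lg_l^*$ is their coherence matrix. By Wick's theorem,

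$$\mathsf E\,\Lambda^{\otimes n}=\Sigma^{\otimes n}\sum_{\pi\in S_n}\nu^{c(\pi)}U_\pi, \tag{4a}$$

where $U_\pi$ permutes the factors and $c(\pi)$ is the number of cycles. On $\mathcal H_n$ the operator $U_\pi$ acts as $1$ or as the sign of $\pi$. Therefore

$$\mathsf E\,\Lambda^{\otimes n}=[\nu]_n\,\Sigma^{\otimes n}\quad\text{on }\mathcal H_n,\qquad [\nu]_n=\nu(\nu\pm1)\cdots(\nu\pm(n-1)). \tag{4b}$$

For bosons we take $\nu=1$. For fermions we take any $\nu\ge1$ which is at least the largest $n$ with $W_n>0$. In both cases $[\nu]_n>0$. Let $P_0$ be the law of the waves with $\Sigma=1$, and define

$$dP_\rho=w_\rho(\Lambda)\,dP_0,\qquad w_\rho(\Lambda)=\sum_nW_n\frac{\mathrm{tr}(\rho_n\Lambda^{\otimes n})}{[\nu]_n}. \tag{5}$$

The weight is nonnegative and linear in the state, and it is normalized by Equation (4b). For bosons $P_\rho$ is the phase-averaged Husimi distribution. Integrals of this kind are classical in the theory of Wishart matrices [14]. Gaussian measures weighted by determinants have also been used in the analysis of fermionic shadow estimators [15].

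For a matrix $S\ge0$, the measure $e^{-\mathrm{tr}S\Lambda}dP_0$ is $\det(1+S)^{-\nu}$ times the Gaussian law with $\Sigma=(1+S)^{-1}$. Equation (4b) thus gives

$$\mathsf E_\rho\,e^{-\mathrm{tr}S\Lambda}=\det(1+S)^{-\nu}\sum_nW_n\,\mathrm{tr}\big[\rho_n\big((1+S)^{-1}\big)^{\otimes n}\big]. \tag{6}$$

We let the waves propagate linearly, with noise entering through the empty ports:
$$g_l'=Vg_l+(1-VV^*)e_l,$$
where the $e_l$ are fresh standard Gaussian vectors. Under $P_0$ the $g'_l$ are standard Gaussian, and $g_l=V^*g_l'$. Under $P_\rho$ their density is therefore $w_\rho(V^*\Lambda'V)$. This is the weight (5) of the transmitted state $V^{\otimes n}\rho_nV^{*\otimes n}$.

The classical intensity at counter $i$ is $I_i=\sum_l\|\Pi_ig_l'\|^2$. Applying Equation (6) to the transmitted state with $S=\sum_is_i\Pi_i$, we obtain *the general formula*

$$\mathsf E_\rho\exp\Big(-\sum_is_iI_i\Big)=\prod_i(1+s_i)^{-\nu m_i}\;G\Big(\frac1{1+s_1},\frac1{1+s_2},\dots\Big). \tag{7}$$

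The function $(1+s)^{-a}$ is the Laplace transform of the gamma density $\gamma_a(t)=t^{a-1}e^{-t}/\Gamma(a)$. Hence the joint density of the intensities is

$$\sum_{N}\mathrm{Prob}(N)\prod_i\gamma_{\nu m_i+N_i}(I_i). \tag{8}$$

The intensities are distributed as if the quantum counts were drawn first and then blurred *independently* at each counter. This holds in every apparatus, with one and the same law $P_\rho$.

Equation (7) determines the counting correlations of all orders. At second order, for two different counters,

$$K=\frac{\mathsf E_\rho[(I_A-\nu m_A)(I_B-\nu m_B)]}{\mathsf E_\rho[I_A-\nu m_A]\;\mathsf E_\rho[I_B-\nu m_B]}. \tag{9}$$

In the trinomial case this reduces to Varró's formula, and so to $K=1\pm1/M$ for chaotic beams. The intensities can have negative covariance because of the noise at the empty port. For one quantum at a beam splitter the covariance is $-pq$.

So far no condition has been imposed on the counters. Suppose now that, with $a=\nu m$, the response of each counter has the form

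$$R(x|j)=\int_0^\infty f_x(t)\,\gamma_{a+j}(t)\,dt,\qquad f_x\ge0,\quad\sum_xf_x=1, \tag{10}$$

for all $j$ that can occur. Let each counter show $x$ with probability $f_x(I_i)$. By Equation (8), the joint readings then have exactly their quantum distribution. *Equation (10) is therefore sufficient for a classical description*, even if different counters have different responses.

## 4. A condition satisfied by every classical description

For the converse we need only one counter, of rank $m$, whose projector $\Pi$ is rotated within $\mathbb C^M$. Fix $n$, and put $D=\dim\mathcal H_n$. Let $\mu$ be the law in Equation (3) belonging to the maximally mixed state.

Since $P_\rho$ is linear in $\rho$ and nonnegative, the Radon–Nikodym theorem gives $P_\rho(d\lambda)=D\,\mathrm{tr}(\rho\sigma_\lambda)\,\mu(d\lambda)$, with density matrices $\sigma_\lambda$ on $\mathcal H_n$. Equation (3) becomes
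$$R(x|\hat N)=D\int\chi(x|\Pi,\lambda)\,\sigma_\lambda\,\mu(d\lambda),$$
where $\hat N$ counts the quanta in $\Pi$.

Write $y^{\underline j}=y(y-1)\cdots(y-j+1)$, and let $\sigma^{(j)}$ be the $j$-particle reduced state of $\sigma$, with unit trace. Then $\mathrm{tr}(\sigma\hat N^{\underline j})=n^{\underline j}\,\mathrm{tr}(\sigma^{(j)}\Pi^{\otimes j})$. In the maximally mixed state, where $\hat N$ has some distribution $\pi_y$, this expectation is $n^{\underline j}[m]_j/[M]_j$. Multiplying the operator identity by $\hat N^{\underline j}$ and taking the trace, we find

$$R_M(x|j)\equiv\frac{\sum_y\pi_y\,y^{\underline j}R(x|y)}{\sum_y\pi_y\,y^{\underline j}}=\frac{[M]_j}{[m]_j}\int\chi(x|\Pi,\lambda)\,\mathrm{tr}\big(\sigma_\lambda^{(j)}\Pi^{\otimes j}\big)\,\mu(d\lambda). \tag{11}$$

Here $j\le n$, and for fermions also $j\le m$. Counting the states with $y$ quanta in $\Pi$ shows that $\pi_y$ is of exact order $M^{-y}$ as $M\to\infty$ at fixed $n$. Hence $R_M(x|j)\to R(x|j)$.

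Now let $h$ be an $M\times m$ standard complex Gaussian matrix. Put $H=hh^*$, and let $\Pi$ project onto its range. In the polar decomposition $h=Q(h^*h)^{1/2}$, the isometry $Q$ is independent of $h^*h$. The latter is the coherence matrix of $M$ standard waves in $\mathbb C^m$. By Equation (4b), $\mathsf E[H^{\otimes j}|\Pi]=[M]_j\Pi^{\otimes j}$ on $\mathcal H_j$. Averaging Equation (11) over $\Pi$ thus gives

$$R_M(x|j)=\mathsf E\int\chi(x|\Pi,\lambda)\,L_j(\sigma_\lambda)\,\mu(d\lambda),\qquad L_j(\sigma)=\frac{\mathrm{tr}(\sigma^{(j)}H^{\otimes j})}{[m]_j}. \tag{12}$$

Take real numbers $c_{xj}$, $0\le j\le k$, and define the convex function $\Phi(\ell_0,\dots,\ell_k)=\max_x\sum_jc_{xj}\ell_j$. Because $\chi$ is a probability in $x$,

$$\sum_{x,j}c_{xj}R_M(x|j)\le\sup_\sigma\mathsf E\,\Phi\big(L_0(\sigma),\dots,L_k(\sigma)\big). \tag{13}$$

We shall compare this with Equation (10). The admissible families $(f_x)$ form a convex, weak\*-compact subset of a finite product of $L^\infty$ spaces. The arrays of the form (10), restricted to $j\le k$, consequently form a compact convex set. Moreover $\gamma_{a+j}(t)=\gamma_a(t)\,t^j/(a)_j$, with $(a)_j=a(a+1)\cdots(a+j-1)$. By the separation theorem, an array belongs to this set if and only if, for all $c_{xj}$,

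$$\sum_{x,j}c_{xj}R(x|j)\le\mathsf E\,\Phi\Big(1,\frac{T_a}{(a)_1},\dots,\frac{T_a^k}{(a)_k}\Big), \tag{14}$$

where $T_a$ has the density $\gamma_a$. It remains to bound the right side of Equation (13) by that of Equation (14).

## 5. The exact criterion for bosons

We first show that the few-particle reduced states of any symmetric state $\sigma$ are close to those of a mixture of condensates, with an error independent of $M$. Theorems of this type have recently been proved in [16]. We need one mixture for all orders $j\le k$, so we give a short proof, using the conditioning method of Brandão and Harrow [17]. In this section $\|\cdot\|$ is the Hilbert–Schmidt norm, and $n>k\ge1$.

Measure the quanta one after another with the operator-valued measure $gg^*\,dP_0(g)$. After $l$ measurements the remaining quanta are in a symmetric state, with reduced states $\zeta_l^{(j)}$. As functions of $l$ these are martingales of norm at most one. Their increments are orthogonal, so for some $l<n-k$

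$$\sum_{j=1}^k\mathsf E\,\|\zeta_{l+1}^{(j)}-\zeta_l^{(j)}\|^2\le\delta\equiv\frac k{n-k}. \tag{15}$$

Fix this $l$ and the first $l$ outcomes, and omit the index $l$. Put
$$\zeta=\zeta^{(1)},\qquad C_j=\zeta^{(j+1)}-\zeta\otimes\zeta^{(j)}.$$
The next outcome $g$ has density $u(g)=\langle g|\zeta|g\rangle$ with respect to $P_0$. The increment $\Delta_j$ of $\zeta^{(j)}$ satisfies $u\Delta_j=\langle g|C_j|g\rangle$, the bracket being taken in the first factor.

The partial trace of $C_j$ over that factor vanishes, so Wick's theorem gives $\mathsf E_0\,u^2\|\Delta_j\|^2=\|C_j\|^2$. We also have $\|\Delta_j\|^2\le2$, and $\mathsf E_0u^3\le6$ by convexity in $\zeta$. The Cauchy–Schwarz inequality yields
$$\|C_j\|^4\le\big(\mathsf E_0\,u^3\|\Delta_j\|^2\big)\big(\mathsf E_0\,u\|\Delta_j\|^2\big)\le12\,\mathsf E_0\,u\|\Delta_j\|^2 .$$
Put $\beta=\max_{j\le k}\|C_j\|$. Equation (15), and induction on $j$, give

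$$\mathsf E\,\beta^4\le12\delta,\qquad\|\zeta^{(j)}-\zeta^{\otimes j}\|\le k\beta\quad(j\le k). \tag{16}$$

The exchange operator $F$ satisfies $F\zeta^{(2)}=\zeta^{(2)}$, whence $\|(1-F)\,\zeta\otimes\zeta\|\le2\beta$. Let $\kappa_1\ge\kappa_2\ge\dots$ be the eigenvalues of $\zeta$, and put $b^2=\sum_{i\ge2}\kappa_i^2$. Then
$$4\beta^2\ge2\sum_{i\ne i'}\kappa_i^2\kappa_{i'}^2\ge2b^4.$$
Let $v$ be the leading eigenvector, with squared length $\kappa_1$. Then $\|\zeta-vv^*\|=b$, so $\|\zeta^{\otimes j}-(vv^*)^{\otimes j}\|\le kb$. Since $\sigma^{(j)}=\mathsf E\,\zeta^{(j)}$, averaging over the outcomes gives

$$\|\sigma^{(j)}-\mathsf E\,(vv^*)^{\otimes j}\|\le\epsilon_n\equiv k\big[(12\delta)^{1/4}+(48\delta)^{1/8}\big]\qquad(j\le k). \tag{17}$$

Complete $v$ to a unit vector $\psi$ by adding a component in one of $M''\ge\epsilon_n^{-2}$ auxiliary modes, chosen uniformly at random. For different choices the operators $(\psi\psi^*)^{\otimes j}-(vv^*)^{\otimes j}$ are orthogonal and have norm at most one. The states $\omega^{(j)}=\mathsf E(\psi\psi^*)^{\otimes j}$ therefore satisfy $\|X_j\|\le2\epsilon_n$, where $X_j=\sigma^{(j)}-\omega^{(j)}$. We extend $h$ to the auxiliary modes, which leaves $L_j(\sigma)$ unchanged.

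By Equation (4a),
$$\mathsf E\,[\mathrm{tr}X_jH^{\otimes j}]^2=\sum_{\pi\in S_{2j}}m^{c(\pi)}\,\mathrm{tr}[U_\pi(X_j\otimes X_j)].$$
Permutations within either group of $j$ factors are absorbed by $X_j$, from the left and from the right. Thus a permutation which moves $i$ factors from the first group to the second may be replaced in the trace by $i$ disjoint transpositions. That trace equals $\|X_i\|^2$, and it vanishes for $i=0$. It follows that

$$\mathsf E\,|L_j(\sigma)-L_j(\omega)|^2\le4\epsilon_n^2\,\frac{(m)_{2j}}{(m)_j^2}\le4^{j+1}\epsilon_n^2. \tag{18}$$

Finally, $L_j(\omega)$ is the average over $\psi$ of $\langle\psi|H|\psi\rangle^j/(m)_j$. For each unit vector $\psi$, the variable $\langle\psi|H|\psi\rangle$ has the density $\gamma_m$. By Jensen's inequality and Equation (18), the right side of Equation (13) is at most the right side of Equation (14) with $a=m$, plus $2^{k+2}\epsilon_n\max|c_{xj}|$.

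We let first $M\to\infty$ and then $n\to\infty$, and obtain Equation (14) for every $k$. By weak\* compactness, one family $(f_x)$ serves for all $k$. Together with Section 3, this proves the first criterion.

*A counter covering $m$ modes is classical for bosons if and only if Equation (10) holds with $a=m$ for all $j\ge0$.* Equivalently, each of its measurement operators has a nonnegative $P$ function, namely $f_x(|\alpha|^2)$.

For the click counter with $\eta<1$, Equation (10) is solved by
$$f_{\text{no click}}(t)=(1-d)(1-\eta)^{-m}e^{-\eta t/(1-\eta)}.$$
This is the only bounded solution, because the given moments determine the Laplace transform of $t^{m-1}f(t)$ near $s=1$. The requirement $f\le1$ gives the exact condition

$$1-d\le(1-\eta)^m,\qquad\text{that is,}\qquad\eta\le d\quad\text{for }m=1. \tag{19}$$

For $\eta=1$ the equation with $j=1$ forces $f_{\text{no click}}=0$ and $d=1$, in agreement with Equation (19).

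## 6. The exact criterion for fermions

Here it suffices to take $k=1$ in Equation (13). We have $L_0=1$ and $L_1(\sigma)=m^{-1}\sum_i\kappa_iT^{(i)}$. The $\kappa_i$ are the eigenvalues of $\sigma^{(1)}$, and the $T^{(i)}$ are independent variables with density $\gamma_m$.

The Pauli principle gives $0\le\kappa_i\le1/n$, and $\sum_i\kappa_i=1$. The extreme points of this set have $n$ entries equal to $1/n$ and all others zero. Since $\mathsf E\,\Phi(1,L_1)$ is convex in $\kappa$,

$$\sup_\sigma\mathsf E\,\Phi(1,L_1(\sigma))\le\mathsf E\,\Phi\Big(1,\frac{T_{nm}}{nm}\Big). \tag{20}$$

Thus $R_M(x|j)$, for $j=0,1$, has the form (10) with $a=nm$. Letting $M\to\infty$, we find that the same is true of $R(x|j)$. A single fermion mode contains at most one quantum. For $m=1$ this necessary condition therefore coincides with the sufficient condition of Section 3, and we have the second criterion.

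*A single-mode counter is classical for $n\ge1$ fermions if and only if Equation (10) holds with $a=n$ for $j=0,1$.* In that case the $n$ waves of Equation (5) describe every linear experiment on every beam with at most $n$ quanta.

For the click counter we need a function $0\le f\le1$ with $\int f\gamma_n=d$ and $\int f\gamma_{n+1}=d+\eta(1-d)$. The ratio $\gamma_{n+1}/\gamma_n=t/n$ is increasing. At fixed $d$ the second integral is therefore largest when $f$ is the indicator of $t>\tau$. By partial integration, this maximum is $d+h_n(d)$, where

$$h_n(d)=e^{-\tau}\frac{\tau^n}{n!},\qquad\text{with }\tau\text{ determined by}\quad d=e^{-\tau}\sum_{i=0}^{n-1}\frac{\tau^i}{i!}, \tag{21}$$

and $h_n(0)=0$. All values between $d$ and the maximum are reached by mixing with the constant $f=d$. Hence *the click counter is classical for $n$ fermions if and only if*

$$\eta(1-d)\le h_n(d). \tag{22}$$

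At the boundary the counter simply clicks when the classical intensity exceeds $\tau$.

For one quantum, $h_1(d)=d\ln(1/d)$, which agrees with the large-dimension limit of the threshold response in [9]. Stirling's formula gives $h_n\le n^ne^{-n}/n!<(2\pi n)^{-1/2}$. For fixed $0<d<1$, the local central limit theorem gives $\sqrt n\,h_n(d)\to e^{-z^2/2}/\sqrt{2\pi}$, where $z$ is the standard normal quantile with upper tail $d$. The admissible efficiency thus falls as $n^{-1/2}$ for fermions, while for bosons it never falls below $d$.

The argument also applies at finite $M$. For $m=1$ we have $\pi_1=n/M$, so a classical description requires

$$\Big(1-\frac nM\Big)\eta(1-d)\le h_n\Big(d+\frac nM\,\eta(1-d)\Big)<\frac1{\sqrt{2\pi n}}. \tag{23}$$

## 7. Application to chaotic beams and to Gaussian measurements on fermions

Consider Varró's arrangement. A chaotic fermion beam of $M$ modes, with mean occupation $0<\bar n\le1$, is divided with probabilities $p,q>0$. Arm A contains an arbitrary linear apparatus with single-mode click counters. We ask whether there is a *hidden-state description*. This means a classical variable which governs the readings in A and carries a quantum state of arm B. Such a description gives a local model for all coincidences between the arms. For chaotic bosons it always exists [2].

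The fermionic output is quasi-free. In each mode it has the occupations $p\bar n$ and $q\bar n$, and the mutual coherence $\sqrt{pq}\,\bar n$. The same state results if a completely filled beam is divided without loss in the ratio $(1-q\bar n):q\bar n$, and arm A is then attenuated by
$$\theta=\frac{p\bar n}{1-q\bar n}.$$
Uniform attenuation commutes with the apparatus, and only replaces $\eta$ by $\theta\eta$. Arm A contains at most $M$ quanta, so Equation (22) applies with $n=M$.

Conversely, when arm B contains $M-n$ quanta, the divided filled beam is maximally entangled between $\mathcal H_n$ and $\mathcal H_{M-n}$. A hidden-state description of a maximally entangled state implies joint measurability of the measurements in A [5]. Equation (23) must then hold. Taking $M$ even and $n=M/2$, we obtain

$$\begin{aligned}\theta\eta(1-d)\le h_M(d)&\quad\Longrightarrow\quad\text{a hidden-state description exists},\\ \theta\eta(1-d)\ge2/\sqrt{\pi M}&\quad\Longrightarrow\quad\text{no such description exists}.\end{aligned} \tag{24}$$

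At fixed $0<d<1$ both bounds are of order $M^{-1/2}$. The critical value of $\theta\eta$ therefore scales as $\sqrt{1-K}$, the square root of the depth of the antibunching dip.

As a second application, consider fermionic Gaussian measurements which need not conserve the particle number. Let $\Gamma_1,\dots,\Gamma_{2M}$ be Majorana operators. For a real orthogonal matrix $O$, one measures the $M$ commuting signs $Y_i=\mathrm i\,\Gamma^O_{2i-1}\Gamma^O_{2i}$, where $\Gamma^O=O\Gamma$.

Add $2M$ Majorana operators $\Gamma'_\alpha$ in the maximally mixed state, and form the $2M$ modes $a_\alpha=(\Gamma_\alpha+\mathrm i\Gamma'_\alpha)/2$. On these modes $O$ acts as a passive apparatus. The occupations of the modes $(a^O_{2i-1}\pm\mathrm i\,a^O_{2i})/\sqrt2$ satisfy $N_{i+}-N_{i-}=(Y_i+Y_i')/2$, where $Y'_i$ is formed from $\Gamma'$.

Take $\nu=2M$ waves, and let $x_i$ be the sign of $I_{i+}-I_{i-}$. Independent gamma variables satisfy $\mathrm{Prob}(T_{\nu+1}>T_\nu)=\frac12+\frac12\binom{2\nu}{\nu}4^{-\nu}$, as is seen from a race of two Poisson processes. Nonempty products of distinct $Y_i'$ have zero mean. Equation (8) therefore gives, for every set $J$,

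$$\mathsf E_\rho\prod_{i\in J}x_i=c^{|J|}\Big\langle\prod_{i\in J}Y_i\Big\rangle,\qquad c=\frac12\binom{4M}{2M}16^{-M}\sim\frac1{\sqrt{8\pi M}}. \tag{25}$$

Thus *all complete Gaussian measurements are jointly measurable when each sign is flipped independently with probability* $(1-c)/2$. The order of $c$ is optimal already for $|J|=1$ [12]. Equation (25) extends the construction of [12] from monomials of fixed degree to all degrees at once, to all rotations, and to the full distribution of outcomes.

## 8. Conclusions

We have assumed a passive linear apparatus, an external source in an arbitrary state, and independent counters which respond to the number of arriving quanta. Under these assumptions, Equation (7) expresses all counting correlations of bosons and fermions as averages over classical waves. The two kinds of quanta differ in the number of waves required.

The individual readings can be generated classically when the counters satisfy Equation (10). For boson counters, and for single-mode fermion counters, no other classical description does better. For click counters the exact boundaries are Equations (19) and (22). The boundary for a single counter is also the boundary for the joint readings of arbitrarily many. Efficient counters with few dark counts lie outside it.

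Some questions remain open. The criteria are exact when the number of modes, and for bosons the number of quanta, is unrestricted. At fixed $M$ we have only the bounds (22)–(24). For fermion counters with $m\ge2$ and $n\ge2$, Equation (10) with $a=nm$ is sufficient, but we have proved its necessity only for $j=0,1$. Finally, failure of the criteria implies that the counters can demonstrate steering. We make no claim that they then violate a Bell inequality.
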